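\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title[Forelli's theorem for $C^1$ pencils]{Forelli's theorem for a $C^1$
pencil of holomorphic discs, by a Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Cho and Kim on functions
holomorphic along a $C^1$ pencil of holomorphic discs. The Taylor
coefficients at the vertex are estimated directly, by Cauchy's integral over
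a torus that moves along the discs. No capacity theory, category argument or
reduction to straight discs is needed.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

Write $B^n(p;r)$ for the open Euclidean ball in $\CC^n$ with center $p$ and
radius $r$, $S^{2n-1}$ for the unit sphere, and $\Delta_r:=B^1(0;r)$. The
notation $f\in C^\infty(p)$ means that, for each $k$, the function $f$ is of
class $C^k$ on some neighborhood of $p$. The subject begins with the
following result \cite{Forelli77,Stoll80}.

\begin{theorem}[Forelli]
A function $f\colon B^n(0;1)\to\CC$ is holomorphic provided that
$f\in C^\infty(0)$ and that $\lambda\mapsto f(\lambda u)$ is holomorphic on
$\Delta_1$ for all $u\in S^{2n-1}$.
\end{theorem}

Cho and Kim \cite{CK21} allowed the discs to be curved, and required only an
open set of directions.

\begin{definition}[Pencil]
Let $U\subset S^{2n-1}$ be open and nonempty, and put
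$P_0(U):=\{\lambda u\colon \lambda\in\Delta_1,\ u\in U\}$. A \emph{$C^1$
pencil of holomorphic discs} at a point $p$ of a domain $\Omega\subset\CC^n$
is a pair $(\cP,\varphi)$, where $\varphi$ is a $C^1$ diffeomorphism of
$P_0(U)$ onto a set $\cP\subset\Omega$, such that
\begin{enumerate}
\item $\varphi(0)=p$, and
\item $\lambda\mapsto\varphi(\lambda u)$ is holomorphic on $\Delta_1$ for all
$u\in U$.
\end{enumerate}
\end{definition}

At the vertex we use only that $\varphi$ has an invertible differential and
that $\varphi^{-1}$ is continuous. Here is the theorem to be proved.

\begin{theorem}[Cho--Kim \cite{CK21}]\label{main}
Let $(\cP,\varphi)$ be a $C^1$ pencil of holomorphic discs at $p\in\Omega$.
Suppose that $f\colon\Omega\to\CC$ satisfies
\begin{enumerate}
\item $f\in C^\infty(p)$, and
\item $f$ is holomorphic along the pencil, that is,
$\lambda\mapsto f(\varphi(\lambda u))$ is holomorphic on $\Delta_1$ for all
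$u\in U$.
\end{enumerate}
Then, for some $r>0$, there is a holomorphic function on the open set
$B^n(p;r)\cup\cP$ that equals $f$ on $\cP$. On $B^n(p;r)$ it is the sum of
the Taylor series of $f$ at $p$.
\end{theorem}

The theorem of \cite{CK21} on standard pencils is the case
$\varphi=\mathrm{id}$. If $U=S^{2n-1}$, then $\cP$ is a neighborhood of $p$,
so $f$ itself is holomorphic there.

\begin{remark}
In \cite{CK21} the conclusion is worded as holomorphy of $f$ on the union of
a ball and $\cP$. This has to be understood as an extension of $f|_\cP$, as
stated above. Indeed, if $\overline{P_0(U)}$ is not a neighborhood of $0$, a
smooth function with zero set $\overline{P_0(U)}$ satisfies (1) and (2) for
$\varphi=\mathrm{id}$, yet is holomorphic on no ball about $0$.
\end{remark}

\section{Structure of the proof, and remarks}

Curved discs were introduced into Forelli's theorem by Chirka
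\cite{Chirka06}, for $n=2$. Joo, Kim and Schmalz \cite{JKS13} treated full
$C^1$ pencils in all dimensions. For related work on the convergence of
formal series along curves see \cite{FM11,Sadullaev22}, and for thinner
families of straight discs see \cite{Cho22}.

The proof of Theorem \ref{main} in \cite{CK21}, which is also the one
described in the survey \cite{ChoSurvey}, has five stages. The computation of
\cite{JKS13} gives the Cauchy--Riemann equations on an initial piece of each
disc. Baire's theorem makes these pieces uniform on a subpencil. A pencil of
straight discs is found inside that subpencil. On it the Taylor series is
shown to be free of $\bar z$ and to converge; this uses an extension of a
theorem of Lelong \cite{Lelong51}, which rests on the Bedford--Taylor theorem
on negligible sets \cite{BT82}. Finally, Chirka's curvilinear Hartogs lemma
is quoted to pass from a neighborhood of $p$ to the whole pencil.

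Section \ref{formal} replaces the first four stages by one observation.
Cauchy's formula for the coefficients of a polynomial remains true when the
torus of integration is deformed. If the torus shrinks to $p$ along the discs
of the pencil, then the same integral, applied to $f$, is a bounded
holomorphic function of the disc variable. The Cauchy estimate in that one
variable bounds the Taylor coefficients of $f$.

Section \ref{general} concludes with the curvilinear Hartogs lemma, as
\cite{CK21} and \cite{JKS13} do. For a reader who grants that lemma, the
proof ends there. To keep the article self-contained, Section \ref{hartogs}
proves it in the form used here.

Several ideas are borrowed. The plan of showing first that the Taylor series
is free of $\bar z$, by homogeneity, and then that it converges, is
Forelli's. The fact that transversal derivatives of the pencil are holomorphic
along the discs is used in \cite{JKS13}. Moving a totally real cycle of
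integration is a classical device, familiar for instance from the
Baouendi--Treves approximation theorem \cite{BaTr81}. Section \ref{hartogs}
follows Hartogs \cite{Hartogs06} in applying the sub-mean value inequality to
logarithms of Taylor coefficients, and its iteration over scales was suggested
by the doubling index arguments of Logunov and Malinnikova \cite{LM18}.

\section{Analysis with formal power series}\label{formal}

\subsection{Choice of coordinates}
Let $f$ and $\varphi$ be as in Theorem \ref{main}. Put $X:=P_0(U)$ and
$X^*:=X\setminus\{0\}$. The set $X^*$ is open, and $\lambda X\subset X$ for
$|\lambda|\le1$. For $z\in X$, both $\varphi(tz)$ and $f(\varphi(tz))$ are
holomorphic in $t$ near $\overline\Delta_1$.

In particular $A:=d\varphi_0$ satisfies $A(iz)=iAz$ on $X^*$, so $A$ is
complex linear. After a complex affine change of coordinates in the target,
we may therefore assume
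\begin{equation}\label{tangent}
p=0,\qquad \varphi(z)=z+o(\|z\|).
\end{equation}
Next take a basis $e_1,\dots,e_n$ of $\CC^n$ with $e_1\in X^*$ and with
$e_2,\dots,e_n$ so short that $e_1+\zeta_2e_2+\dots+\zeta_ne_n\in X^*$
whenever all $|\zeta_j|=1$. Use this basis in both source and target. Then
\eqref{tangent} persists and, since $e^{i\theta}X^*=X^*$,
\[
\TT:=\{\zeta\colon|\zeta_1|=\dots=|\zeta_n|=1\}\subset X^*.
\]
From now on $|z|:=\max_j|z_j|$ for vectors, while
$|\alpha|:=\alpha_1+\dots+\alpha_n$ for multi-indices.

\subsection{The Taylor series is of holomorphic type}
Let $S=\sum_kQ_k$ be the formal Taylor series of $f$ at $0$, where $Q_k$ is a
homogeneous polynomial of degree $k$ in $z,\bar z$. With
$T_k:=Q_0+\dots+Q_k$ we have
\begin{equation}\label{taylor}
f(z)=T_k(z)+o(|z|^k)\qquad\text{for every }k.
\end{equation}

\begin{proposition}\label{type}
Every $Q_k$ is a holomorphic polynomial. Thus
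$S=\sum_\alpha c_\alpha z^\alpha$.
\end{proposition}

\begin{proof}
This is clear for $k=0$. Suppose that $T_{k-1}$ is holomorphic, and fix
$z\in X^*$. By \eqref{tangent} and \eqref{taylor},
\[
(f-T_{k-1})(\varphi(tz))=Q_k(tz)+o(|t|^k).
\]
The left side is holomorphic in $t$ and is $O(|t|^k)$, so it equals
$ct^k+o(|t|^k)$ for some constant $c$. Dividing by $|t|^k$ and letting
$t\to0$ along rays, we get
\[
Q_k(e^{i\theta}z)=ce^{ik\theta}=e^{ik\theta}Q_k(z).
\]
The outer terms are polynomials that agree on the open set $X^*$, hence
everywhere. The rotation multiplies a monomial $z^\alpha\bar z^\beta$ of
degree $k$ by $e^{i(k-2|\beta|)\theta}$, so only monomials with $\beta=0$
occur in $Q_k$.
\end{proof}

\subsection{Radius of convergence}

\begin{proposition}\label{convergence}
There are $C,\rho>0$ such that $|c_\alpha|\le C(2/\rho)^{|\alpha|}$ for all
$\alpha$. Hence $S$ converges for $|z|<\rho/2$.
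\end{proposition}

\begin{proof}
For $\zeta\in X^*$ and $|t|<1$ put $\gamma(t,\zeta):=\varphi(t\zeta)/t$, with
$\gamma(0,\zeta):=\zeta$. By \eqref{tangent} this is holomorphic in $t$, so
\[
\gamma(t,\zeta)=\frac1{2\pi i}\int_{|s|=1}\frac{\varphi(s\zeta)}{s(s-t)}\,ds .
\]
Since $\varphi$ is $C^1$ on $X^*$, it follows that $\gamma$ and its first
real partial derivatives in $\zeta$ are continuous in $(t,\zeta)$ and
holomorphic in $t$. Choose $\rho\in(0,1)$ so small that $f$ is continuous on
$\{|z|\le2\rho\}$ and
\begin{equation}\label{close}
|\gamma(t,\zeta)-\zeta|<\tfrac12\qquad(|t|\le\rho,\ \zeta\in\TT).
\end{equation}
For $|t|\le\rho$ let $\TT_t$ be the $C^1$ cycle
$\gamma(t,\cdot)\colon\TT\to(\CC\setminus\{0\})^n$. Fix $\alpha$, put
$k:=|\alpha|$, and define
\[
I(t):=\frac1{(2\pi i)^n}\int_{\TT_t}\frac{f(tz)}{z^\alpha}\,
\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_n}.
\]

With $\zeta=(e^{i\theta_1},\dots,e^{i\theta_n})$ and
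$\gamma=\gamma(t,\zeta)$, this reads
\[
I(t)=\frac1{(2\pi i)^n}\int_{[0,2\pi]^n}
\frac{f(\varphi(t\zeta))}{\gamma^\alpha}\,
\frac{\det(\partial\gamma_j/\partial\theta_l)}{\gamma_1\cdots\gamma_n}\,
d\theta_1\cdots d\theta_n .
\]
The integrand is continuous, and holomorphic in $t$. Moreover
$|\gamma_j|>1/2$ by \eqref{close}. Hence $I$ is holomorphic on $\Delta_\rho$
and $|I|\le C2^k$, with $C$ independent of $\alpha$.

Now replace $f$ by $T_k$ in the definition of $I$. By \eqref{taylor} this
changes $I(t)$ by $o(|t|^k)$. By Proposition \ref{type} the new integrand is
a holomorphic $n$-form on $(\CC\setminus\{0\})^n$, hence closed. By
\eqref{close} the straight line homotopy from $\TT_t$ to $\TT$ stays in
$(\CC\setminus\{0\})^n$. So, by Stokes' theorem, we may integrate over $\TT$
instead, and we obtain the coefficient of $z^\alpha$ in $T_k(tz)$. Therefore
\[
I(t)=c_\alpha t^k+o(|t|^k).
\]
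The Cauchy estimate for $I$ on $\Delta_\rho$ gives
$|c_\alpha|\le C2^k\rho^{-k}$.
\end{proof}

\section{Case of a general pencil---Proof of Theorem \ref{main}}
\label{general}

We use the curvilinear Hartogs lemma in the following form.

\begin{proposition}[cf.\ Chirka {\cite[Sect.~5]{Chirka06}}]\label{chirka}
Let $f$ be holomorphic along a $C^1$ pencil $(\cP,\varphi)$ at $p$. If $f$ is
holomorphic on $(\cP\setminus\{p\})\cap B^n(p;r)$ for some $r>0$, then $f$ is
holomorphic on $\cP\setminus\{p\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{convergence}, $S$ is a holomorphic function on
$\{|z|<\rho/2\}$. Choose $\delta>0$ such that $|\varphi(z)|<\rho/2$ for all
$z\in X$ with $|z|<\delta$. For such $z$ the function
$t\mapsto(f-S)(\varphi(tz))$ is holomorphic near $\overline\Delta_1$, and by
\eqref{taylor} it vanishes to infinite order at $0$. Hence
$f(\varphi(z))=S(\varphi(z))$.

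As $\varphi^{-1}$ is continuous at $p$, it follows that $f=S$ on
$\cP\cap B^n(p;r)$ for small $r>0$. By Proposition \ref{chirka}, $f$ is
holomorphic on the open set $\cP\setminus\{p\}$. The function equal to $S$ on
$B^n(p;r)$ and to $f$ on $\cP$ is the one required.
\end{proof}

\begin{remark}
Hypothesis (1) can be replaced by the existence of the expansion
\eqref{taylor} alone, without the $C^1$ regularity of $f$ near $p$ that is
retained in \cite{CK21}. Besides \eqref{taylor}, we used only the continuity
of $f(\varphi(t\zeta))$ for small $|t|$ and $\zeta\in\TT$, and this is
automatic. Indeed, the coefficient of $t^k$ in that function is the same as
in $T_k(t\gamma(t,\zeta))$, so it is continuous in $\zeta$. Since $f$ is
bounded near $0$, the Cauchy estimates make the series in $t$ converge
uniformly for small $|t|$ and $\zeta\in\TT$.
\end{remark}

\section{Hartogs' lemma for curved discs---Proof of Proposition \ref{chirka}}
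\label{hartogs}

This section does not use Propositions \ref{type} and \ref{convergence}. Away
from the vertex, nearby discs are almost translates of one another, so we
treat that situation first.

\begin{lemma}\label{local}
There is $\varepsilon=\varepsilon(n)\in(0,1)$ with the following property.
Let $g(t,w)$ be holomorphic near
$\{|t|\le1,\ |w|\le3\}\subset\CC\times\CC^n$. For $x\in\CC^n$, $|x|\le1$, let
$\psi_x\colon\Delta_8\to\CC^n$ be holomorphic maps such that $\psi_0=0$ and
\begin{equation}\label{parallel}
|\psi_y-\psi_x-(y-x)|\le\varepsilon|y-x|\quad\text{on }\Delta_8 .
\end{equation}
If each function $g(t,\psi_x(t))$ extends holomorphically from $\Delta_1$ to
$\Delta_8$, then $g$ extends holomorphically to
$\Delta_3\times\{|w|<\varepsilon\}$.
\end{lemma}

\begin{proof}
For $L\ge2$ put $\kappa:=(L/(L+1))^{2n}$. Fix $L$ so large that
\begin{equation}\label{L}
\frac n{\log L}+4(1-\kappa)+\frac{4n}L<\log\frac43,
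\end{equation}
and set $\varepsilon:=1/(4L^3)$ and $r_j:=L^{-2j}$. We may assume $|g|\le1$.

Fix $k\ge1$ and give the algebra $\CC[t]/(t^{k+1})$ the submultiplicative
norm
\[
\Big\|\sum b_mt^m\Big\|_k:=\sum_{m\le k}|b_m|4^m .
\]
A holomorphic function $h$ is regarded as an element of this algebra through
its Taylor series. The Cauchy estimates give
$\|h\|_k\le e^{2k}\sup_{\Delta_1}|h|$ and $\|h\|_k\le2\sup_{\Delta_8}|h|$.
For $|x|,|w|\le1$ and $j\ge0$ define
\[
G_x(w):=g(t,\psi_x(t)+w)\bmod t^{k+1},
\]
\[
V_x(w):=\log^+\|G_x(w)\|_k,\qquad u_j(x):=\max_{|w|\le r_j}V_x(w).
\]
The map $G_x$ is holomorphic, so $V_x$ is plurisubharmonic. The functions
$u_j$ are continuous and $0\le u_j\le2k$. We shall bound $u_1(0)$.

\smallskip
\textbf{Step 1.} \emph{Passing from one scale to the next.}
Let $j\ge1$, $|x|\le1/L$ and $|w|\le Lr_j$. By \eqref{parallel}, each
component of $h:=\psi_x+w-\psi_{x+w}$ has $\|\cdot\|_k$-norm at most
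$2\varepsilon Lr_j=r_{j+1}/2$. Expand $G_{x+w}(v)=\sum b_\alpha v^\alpha$.
Then $G_x(w)=\sum b_\alpha h^\alpha$, and the Cauchy estimates give
$\|b_\alpha\|_k\le e^{u_{j+1}(x+w)}r_{j+1}^{-|\alpha|}$. Since
$\sum_\alpha2^{-|\alpha|}=2^n$, we get
\[
V_x(w)\le u_{j+1}(x+w)+n .
\]
Take $|w_0|\le r_j$ with $V_x(w_0)=u_j(x)$, and apply the sub-mean value
inequality on the polydisc with center $w_0$ and radius $(L+1)r_j$. This
polydisc lies in $\{|w|\le r_{j-1}\}$. It contains $\{|w|<Lr_j\}$, which makes
up the fraction $\kappa$ of its volume. Hence
\begin{equation}\label{scale}
u_j(x)\le\kappa\mean_{|w|<Lr_j}u_{j+1}(x+w)+(1-\kappa)u_{j-1}(x)+n,
\end{equation}
where means are taken with respect to Lebesgue measure.

\smallskip
\textbf{Step 2.} \emph{Summing over the scales.}
Let $a_j$ be the mean of $u_j$ over $D:=\{|x|<1/L\}$. For $j=1$ and $x=0$,
\eqref{scale} gives
\[
u_1(0)\le\kappa a_2+2k(1-\kappa)+n .
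\]
For $j\ge2$ and $|w|<Lr_j$, the fraction of $D+w$ lying outside $D$ is at most
$1-(1-r_{j-1})^{2n}\le2nr_{j-1}$. So averaging \eqref{scale} over $D$ and
rearranging gives
\[
\kappa(a_j-a_{j+1})\le(1-\kappa)(a_{j-1}-a_j)+n+4nk\,r_{j-1}.
\]
Add these inequalities, for $2\le j\le J$, to the bound for $u_1(0)$. The
sums telescope and $\sum_{j\ge1}r_j\le1/L$, so
\begin{equation}\label{sum}
u_1(0)\le a_{J+1}+nJ+4k(1-\kappa)+4nk/L .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{Letting $k\to\infty$.}
Take $J:=\lceil k/\log L\rceil$, so that $r_{J+1}\le e^{-2k}/4$. By the
Schwarz lemma, $\|G_x(w)-G_x(0)\|_k\le2e^{2k}|w|\le1$ for $|w|\le r_{J+1}$.
Thus
\[
u_{J+1}(x)\le\log(1+\|G_x(0)\|_k).
\]
For each $x$ the right side stays bounded as $k\to\infty$, because
$g(t,\psi_x(t))$ extends to $\Delta_8$. Since $0\le u_{J+1}/k\le2$, dominated
convergence gives $a_{J+1}/k\to0$. By \eqref{L} and \eqref{sum}, therefore,
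$u_1(0)\le k\log(4/3)$ for all large $k$.

Write $g=\sum g_k(w)t^k$. As $\psi_0=0$, for $|w|\le r_1$ and large $k$ we
have
\[
4^k|g_k(w)|\le\|G_0(w)\|_k\le e^{u_1(0)}\le(4/3)^k .
\]
Since $\varepsilon<r_1$, the series converges locally uniformly on
$\Delta_3\times\{|w|<\varepsilon\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chirka}]
Let $Z$ be the set of $z\in X^*$ such that $f$ is holomorphic on no
neighborhood of $\varphi(z)$. It is closed in $X^*$ and avoids a neighborhood
of $0$. Suppose that $Z\ne\emptyset$. Taking a point of $Z$ nearest to $0$ on
one of the discs, we find $z_0\in Z$ such that $\lambda z_0\notin Z$ for
$0<|\lambda|<1$. Put $q:=\varphi(z_0)$ and
\[
\Psi(s,y):=\varphi\big(e^s\varphi^{-1}(q+y)\big).
\]
This map is $C^1$ near $(0,0)\in\CC\times\CC^n$, both $\Psi$ and
$f\circ\Psi$ are holomorphic in $s$, and $\Psi(0,y)=q+y$. Choose $\eta>0$ so
small that, for $|s|\le10\eta$ and $|y|\le\eta$, the map $\Psi$ is defined
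and its differential in $y$ is within $\varepsilon$ of the identity, in the
operator norm given by $|\cdot|$.

For $t\in\Delta_8$ put $c(t):=\Psi(\eta(t-2),0)$. If $|t|\le1$, then
$|e^{\eta(t-2)}|<1$, so $f$ is holomorphic near $c(t)$. Hence, for a
sufficiently small $\sigma\in(0,\eta)$, the function
$g(t,w):=f(c(t)+\sigma w)$ is holomorphic near $\{|t|\le1,\ |w|\le3\}$. Put
\[
\psi_x(t):=\sigma^{-1}\big(\Psi(\eta(t-2),\sigma x)-c(t)\big).
\]
Then $\psi_0=0$, and \eqref{parallel} follows from the mean value inequality.
Moreover
\begin{equation}\label{leaf}
g(t,\psi_x(t))=f\big(\Psi(\eta(t-2),\sigma x)\big)\qquad(|t|<1),
\end{equation}
and the right side is holomorphic on $\Delta_8$. By Lemma \ref{local}, $g$ has
a holomorphic extension $\tilde g$ to $\Delta_3\times\{|w|<\varepsilon\}$.

For $|x|<\varepsilon/2$ we have $|\psi_x|<\varepsilon$. By the identity
theorem, \eqref{leaf} then holds on $\Delta_3$ with $\tilde g$ in place of
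$g$. At $t=2$ it reads $\tilde g(2,x)=f(q+\sigma x)$. So $f$ is holomorphic
near $q$, which contradicts $z_0\in Z$.
\end{proof}

\end{document}
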